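\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A maximum principle for the shape\\ of a dissolving pinnacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlocal equation for a planar or axisymmetric solid that dissolves under its own natural convection. It has been predicted both that the curvature of the tip blows up in finite time and that it saturates. We prove that it never blows up and grows at most like $t^{12}$, and that this exponent is optimal. We construct global entropy solutions and show that the far field of the initial body decides whether the tip sharpens forever, blunts, or converges to the travelling profile of Huang and Moore.
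\end{abstract}

\section{Introduction}

A soluble body placed in water at rest is soon coated by a thin layer of heavy solution. The layer slides down, and the flow carves the body into a sharp spire. This mechanism was proposed in \cite{HTSR} as an explanation of the pinnacles of stone forests; see \cite{NGS} for earlier experiments. At large Schmidt and Grashof numbers, boundary layer theory \cite{Ac} gives the normal speed at which the surface recedes:
\begin{equation}\label{law}
V=a_0\,\frac{(r^{\nu}\sin\varphi)^{1/3}}{\big(\int_0^s r^{4\nu/3}\sin^{1/3}\varphi\,ds'\big)^{1/4}}.
\end{equation}
Here $s$ is the arclength from the tip, $\varphi$ is the inclination of the surface, $r$ is the distance to the axis and $a_0$ is a material constant. One takes $\nu=0$ for a symmetric planar body and $\nu=1$ for a body of revolution. The resulting evolution equation is due to Huang, Tong, Shelley and Ristroph \cite{HTSR} and to Pegler and Davies Wykes \cite{PW1}.

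On the basis of a scaling analysis and of simulations, it was predicted in \cite{HTSR} that the curvature of the tip becomes infinite at a finite time $t_s$, like $(t_s-t)^{-4/5}$. The same law was later used to interpret experiments on melting ice \cite{WTZR}.

Pegler and Davies Wykes \cite{PW1,PW2} analyzed the model by similarity solutions and matched asymptotics. They found parabolic tips, which blunt for some bodies and sharpen for others. The tip of a cone descends like $t^{4/5}$, and that of a rectangular body eventually descends like $t^4$.

Huang and Moore \cite{HM} asked whether the equation really produces a blow-up, and what determines the final radius of the tip. They discovered a one-parameter family of exact travelling solutions, and gave numerical and experimental evidence that these are attractors. In their main computation, which starts from a catenary, the curvature of the tip increases by five orders of magnitude and then saturates. As far as we know, none of these scenarios has been proved, and no existence theorem or a priori bound is available for general data.

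In this paper we answer both questions. Let $h(r,t)$ be the depth of the surface, and set
\begin{equation}\label{kappa}
\kappa=\frac{h_r+h_r^3}{r}.
\end{equation}
At $r=0$ this is the curvature of the tip, and the profiles of \cite{HM} are exactly those with constant $\kappa$. In section 3 we obtain the maximum principle
$$\inf\kappa_0\le\kappa(r,t)\le\sup\kappa_0 .$$
For a steep body $\kappa_0$ is unbounded, and in section 4 we prove the local estimate $\kappa\le C(1+t)^{12}$, where $C$ depends only on the initial shape near the tip. This excludes the blow-up. In section 5 we show that if $\kappa_0(r)$ has a limit in $[0,\infty]$ as $r\to\infty$, then $\kappa(\cdot,t)$ converges uniformly to that limit. In section 6 we prove that for bodies with slope comparable to $r^{n-1}$ at infinity, the curvature of the tip is comparable to $t^{4(3n-4)/(n+4)}$, in agreement with the scalings of \cite{PW1,PW2}. For the catenary it is $t^{12+o(1)}$, so that there is neither blow-up nor saturation. Global solutions are constructed in section 7.

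The equation is hyperbolic, so we allow edges on the flanks and work with entropy solutions. We do not prove that these are unique or smooth. Our estimates hold for every entropy solution, and in particular for classical ones.

\section{The equation for a graph}

Let the body be $\{z<-h(r,t)\}$, with slope $p=h_r>0$ for $r>0$. Put $F(p)=(p+p^3)^{1/3}$. Since $h_t=\sqrt{1+p^2}\,V$ and $\sqrt{1+p^2}\,\sin^{1/3}\varphi=F(p)$, formula \eqref{law} reads
$$h_t=a_0\,r^{\nu/3}F(p)\Big(\int_0^r s^{4\nu/3}F(p(s,t))\,ds\Big)^{-1/4}.$$
We introduce
$$q=\kappa^{1/3}=r^{-1/3}F(p),\qquad \gamma=\frac{4(1+\nu)}3,\qquad \bar g(r)=\frac{\gamma}{r^{\gamma}}\int_0^r s^{\gamma-1}g(s)\,ds .$$
Thus $\bar g(r)$ is an average of $g$ over $(0,r)$. Choosing the unit of time so that $a_0\gamma^{1/4}=1$, we get in both geometries
\begin{equation}\label{eq}
h_t=Aq,\qquad p_t=(Aq)_r,\qquad A=\bar q^{\,-1/4}.
\end{equation}
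From $r\bar q_r=\gamma(q-\bar q)$ it follows that
\begin{equation}\label{Ar}
A_r=\frac{\gamma A}{4r}\Big(1-\frac q{\bar q}\Big).
\end{equation}
If $\kappa$ is constant, the body descends with speed $\kappa^{1/4}$, and its profile is
\begin{equation}\label{prof}
\kappa r=p+p^3,\qquad \kappa\,(h(r)-h(0))=\tfrac12p^2+\tfrac34p^4 .
\end{equation}
These are the solutions of \cite{HM}.

For $k>0$ let $P[k]$ be the positive root of $P+P^3=rk^3$, so that $p=P[q]$. Its derivative in $k$ is
$$D[k]=\frac{3rk^2}{1+3P[k]^2}=\frac{r^{1/3}}{F'(P[k])}.$$
The inequality of the means gives $(4p^2(1+p^2)^2)^{1/3}\le\frac23(1+3p^2)$, that is, $F'\ge2^{-1/3}>3/4$. Also $P[k]\le r^{1/3}k$. Hence
\begin{equation}\label{D}
D[k]\le\tfrac43r^{1/3},\qquad \frac r{D[k]}\le\frac1{3k^2}+r^{2/3}.
\end{equation}

Let $R,T\in(0,\infty]$. We call $q$ a \emph{solution} on $(0,R)\times(0,T)$ with datum $q_0$ if two conditions hold. First, $q$ and $1/q$ are bounded on $(0,R')\times(0,T')$ for all $R'<R$ and $T'<T$. Second, for every positive $k\in C^1((0,R)\times[0,T))$ and for both signs,
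\begin{equation}\label{ent}
\partial_t(p-P[k])^{\pm}\le\partial_r\big(A(q-k)^{\pm}\big)\pm\mathbf 1_{\{\pm(q-k)>0\}}\big((Ak)_r-P[k]_t\big).
\end{equation}
This is understood against nonnegative test functions in $C_c^\infty((0,R)\times[0,T))$, with initial value $(P[q_0]-P[k(\cdot,0)])^{\pm}$. It is Kru\v zkov's entropy condition \cite{Kr}, written with variable comparison states (compare \cite{AP}). Very small and very large constants $k$ give $p_t=(Aq)_r$, and then $h=h_0+\int_0^tAq$ solves \eqref{eq}. A classical solution with positive slope for $r>0$ and positive tip curvature satisfies \eqref{ent} with equality.

A datum is \emph{admissible} if $q_0$ is bounded on bounded intervals and $q_0\ge c(1+r)^{-1/3}$. This means that the slope is comparable to $r$ near the tip, locally bounded, and bounded below away from the tip. A \emph{global solution} is a solution with $R=T=\infty$ and admissible datum, such that $q\ge c(T')(1+r)^{-1/3}$ for $t<T'$, for every finite $T'$. Inequalities involving $q$ hold almost everywhere, and suprema, infima and limits are essential ones.

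\section{The maximum principle}

At an interior maximum of a smooth solution one has $q_r=0$ and $\bar q\le q$, so \eqref{eq} and \eqref{Ar} give $p_t\le0$. In this section we extend this observation to discontinuous solutions and to the tip, where \eqref{Ar} is singular.

\begin{thm}\label{max}
Let $q$ be a global solution. Then
$$\inf\kappa_0\le\kappa\le\sup\kappa_0 .$$
More generally, let $K\in C^1([0,\infty))$ be positive. If $K\bar K^{-1/4}$ is nondecreasing and $q_0\ge K$, then $q\ge K$. If $K\bar K^{-1/4}$ is nonincreasing, $\inf K>0$ and $q_0\le K$, then $q\le K$.
\end{thm}

We deduce this from a comparison lemma, which is also the basis of the next three sections. For a positive function $k$ and a number $a>0$, define
$$B(k,a)=k_r+\frac{\gamma k}{4r}\Big(1-\frac ka\Big),\qquad \N(k,a)=a^{-1/4}B(k,a).$$
Then $B$ is increasing in $a$, and $\N(k,\bar k)=(k\bar k^{-1/4})_r$. Let $k$ be positive and $C^1$ up to $r=0$. We call $k$ an \emph{upper barrier} for $q$ if
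$$P[k]_t\ge\N\big(k,\min(\bar q,\bar k)\big)+\eta\qquad\mbox{on }\{q>k\},$$
and a \emph{lower barrier} if
$$P[k]_t\le\N\big(k,\max(\bar q,\bar k)\big)-\eta\qquad\mbox{on }\{q<k\}.$$
Here $\eta(r,t)>0$ is bounded away from zero on compact subsets of $\{r>0\}$.

\begin{lemma}\label{comp}
Let $q$ be a solution and let $k$ be an upper barrier for $0\le r\le\rho$, $t_1\le t\le t_2<T$. Suppose that $q\le k$ for $t$ in a right neighborhood of $t_1$, or that $t_1=0$ and $q_0\le k(\cdot,0)$. Suppose also that one of the following holds:

{\rm(a)} $\rho<R$, and $q\le k$ in a neighborhood of $r=\rho$;

{\rm(b)} $\rho=\infty$, $q$ is global, and $k\ge c(1+r)^{-1/3}$.

\noindent Then $q\le k$ on $(0,\rho)\times(t_1,t_2)$. The analogous statement holds for lower barriers, and in that case {\rm(b)} needs no lower bound on $k$.
\end{lemma}

\noindent Proof: We begin with an upper barrier in case (a). To keep the contact away from the tip, set
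$$y=(\ep/r)^{\gamma/2},\qquad k_\ep=k(1+y),\qquad E=\{q>k_\ep\}.$$
Constants are independent of $\ep$ unless indicated. On $E$ we have $y\le C$. Hence $r\ge c\ep$ there, and $ry\to0$ uniformly on $E$ as $\ep\to0$. Since $\bar y=2y$ and $k$ is Lipschitz,
$$\bar k_\ep=\bar k\,(1+2y+O(ry))\le\bar k\,(1+y)^2(1+Cry).$$
Let $a=\min(\bar q,\bar k)$ and $a_\ep=\min(\bar q,\bar k_\ep)$. Then $a\le a_\ep\le a\bar k_\ep/\bar k$, and so $k_\ep^2/a_\ep\ge k^2/a-Cry$. As $\partial_rk_\ep=(1+y)k_r-\gamma ky/(2r)$, we find on $E$
$$B(k_\ep,a_\ep)\le B(k,a)-\frac{\gamma ky}{4r}+Cy .$$
If $a_\ep\ne a$, then $a=\bar k$, in which case $|B(k,a)|\le C$ and $|a_\ep-a|\le Cy$. Moreover $|P[k_\ep]_t-P[k]_t|\le Cy$. Since $E\subset\{q>k\}$, it follows that
\begin{equation}\label{pert}
\N(k_\ep,a_\ep)-P[k_\ep]_t\le-\eta-\frac{cy}r+Cy\le0\qquad\mbox{on }E
\end{equation}
for small $\ep$. Indeed, the last inequality is clear for $r\le c/C$. For larger $r$, the function $\eta$ is bounded below and $y\to0$ uniformly.

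Put $v=(q-k_\ep)^+$ and $z=(p-P[k_\ep])^+$. By \eqref{Ar}, and because $0\le\bar q-a_\ep\le\bar v$, we have on $E$
$$(Ak_\ep)_r\le\N(k_\ep,\bar q)\le\N(k_\ep,a_\ep)+C_\ep\bar v .$$
Therefore \eqref{ent} and \eqref{pert} give
\begin{equation}\label{kato}
z_t\le(Av)_r+C_\ep\bar v .
\end{equation}
The functions $v$ and $z$ vanish near $r=0$ and near $r=\rho$, and $v\le C_\ep z$. Thus $\frac d{dt}\int z\,dr\le C_\ep\int z\,dr$. Since $z$ vanishes initially, it vanishes identically. We now let $\ep\to0$.

In case (b), the slopes $p$ and $P[k_\ep]$ are bounded below on $E\cap\{r\ge1\}$. The function $F'$ is bounded on every interval $[c,\infty)$, and $A\le Cr^{1/12}$ for $r\ge1$. Hence $Av\le\Lambda z$ for $r\ge1$, with $\Lambda$ independent of $\ep$. Take $L>1+\Lambda t_2$ and $\phi=\phi_0(r+\Lambda t-L)$, where $\phi_0$ is smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $\ep$, \eqref{kato} holds on the support of $\phi$. We have $z\phi_t-Av\phi_r\le0$ and $\phi\bar v\le\overline{\phi v}$. So Gronwall's inequality applies to $\int z\phi\,dr$. We let $\ep\to0$ and then $L\to\infty$.

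For a lower barrier we take $k_\ep=k(1-y)^+$ and $E=\{q<k_\ep\}$, so that $1-y\ge c$ on $E$. We may use \eqref{ent} with $k_\ep$, because all its terms vanish where $k_\ep$ is below the local lower bound of $q$. Direct integration gives $\overline{(1-y)^+}=(1-y)^2$ for $r>\ep$. Hence $\bar k_\ep=\bar k\,(1-y)^2(1+O(ry))$ on $E$. With $a=\max(\bar q,\bar k)$ and $a_\ep=\max(\bar q,\bar k_\ep)$ we have $a\ge a_\ep\ge a\bar k_\ep/\bar k$, and therefore
$$\frac{k_\ep^2}{a_\ep}\le\frac{k^2}a+Cry,\qquad B(k_\ep,a_\ep)\ge B(k,a)+\frac{\gamma ky}{4r}-Cy .$$
As before, $\N(k_\ep,a_\ep)\ge P[k_\ep]_t$ on $E$. Then \eqref{kato} holds for $v=(q-k_\ep)^-$ and $z=(p-P[k_\ep])^-$, and the rest is unchanged. In case (b) the smaller of the two slopes on $E$ is now $p$, so no lower bound on $k$ is used. \qed

\noindent Proof of Theorem \ref{max}: Suppose that $K\bar K^{-1/4}$ is nonincreasing, and let $k=e^{\delta t}K$ with $\delta>0$. For $a\le\bar k$ we have $B(k,a)\le B(k,\bar k)\le0$, whereas $P[k]_t=\delta kD[k]>0$. So $k$ is an upper barrier. We apply Lemma \ref{comp} and let $\delta\to0$. In the other case we use $e^{-\delta t}K$. Constant functions $K$ give the first assertion. \qed

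\section{The curvature of the tip}

Here we rule out the blow-up. The estimate is local, and nothing is assumed about the shape of the body for $r>\rho$.

\begin{thm}\label{tip}
Let $q$ be a solution on $(0,R)\times(0,T)$, and let $\rho<R$. Let $M\ge1/\rho$ be such that $\kappa_0\le M$ on $(0,\rho)$. Then
$$\kappa(r,t)\le\big(M^{1/12}+9\rho^{-4/3}t\big)^{12}\Big(1-\frac{r^2}{\rho^2}\Big)^{-15}\qquad\mbox{for }r<\rho,\ t<T .$$
In particular, the tip curvature of a classical solution cannot become infinite in finite time.
\end{thm}

\noindent Proof: Let $k$ be any function with $k_r\ge0$, and write $\vartheta=rk_r/k$. For $a\le k$ and $x=k/a\ge1$,
$$\N(k,a)=k^{-1/4}x^{1/4}\Big(k_r-\frac{\gamma k}{4r}(x-1)\Big).$$
This is nonpositive if $x\ge1+4\vartheta/\gamma$. Since $4/\gamma\le3$, we obtain
\begin{equation}\label{Nup}
\N(k,a)\le(1+3\vartheta)^{1/4}k^{-1/4}k_r\qquad\mbox{for all }a\le k .
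\end{equation}
Now take
$$k=b^4g^{-5},\qquad b=M^{1/12}+9\rho^{-4/3}t,\qquad g=1-r^2/\rho^2 .$$
Then $\bar k\le k$, $k_r=10rk/(\rho^2g)$ and $1+3\vartheta\le30/g$. The powers of $g$ in \eqref{Nup} cancel, and
$$\N\big(k,\min(\bar q,\bar k)\big)\le10\cdot30^{1/4}\frac{rk}{b\rho^2}\le24\,\frac{rk}{b\rho^2}.$$
On the other hand $k\ge\rho^{-1/3}$, so \eqref{D} gives $D[k]\ge\frac34r\rho^{-2/3}$. As $k_t=36\rho^{-4/3}k/b$,
$$P[k]_t=D[k]\,k_t\ge27\,\frac{rk}{b\rho^2}.$$
Thus $k$ is an upper barrier, and $q_0\le k(\cdot,0)$. For $t_2<T$ the solution is bounded on $(0,\rho)\times(0,t_2)$, while $k\to\infty$ as $r\to\rho$. Lemma \ref{comp}(a) therefore applies on $[0,\rho']$ for all $\rho'$ close to $\rho$, and $q\le k$. \qed

\section{Long time behavior}

We show next that the final curvature is fixed by the far field of the initial body.

\begin{thm}\label{lim}
Every global solution satisfies
$$\liminf_{t\to\infty}\,\inf_{r>0}\kappa(r,t)\ge\liminf_{r\to\infty}\kappa_0(r),\qquad
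\limsup_{t\to\infty}\,\sup_{r>0}\kappa(r,t)\le\limsup_{r\to\infty}\kappa_0(r).$$
Hence, if $\kappa_0(r)\to\kappa_\infty\in[0,\infty]$, then $\kappa(\cdot,t)\to\kappa_\infty$ uniformly. If $0<\kappa_\infty<\infty$, then $h_t\to\kappa_\infty^{1/4}$ uniformly, and $h(\cdot,t)-h(0,t)$ converges locally uniformly to the profile \eqref{prof} with curvature $\kappa_\infty$.
\end{thm}

The proof uses barriers that travel toward the tip.

\begin{lemma}\label{move}
Let $k$ be positive and $C^1$, and suppose that $\vartheta=rk_r/k$ is monotone in $r$ and larger than $-\gamma$.

{\rm(i)} If $\vartheta$ is nondecreasing, then $B(k,\bar k)\ge\frac34k_r\ge0$. If $\vartheta$ is nonincreasing, then $B(k,\bar k)\le\frac34k_r\le0$.

{\rm(ii)} Let moreover $k=\Psi(\theta(t)+r^{4/3})$ with $\theta'\ge0$. If $\Psi'>0$ and $\theta'\le\frac12\max(\bar q,\bar k)^{-1/4}$ on $\{q<k\}$, then $k$ is a lower barrier. If $\Psi'<0$ and $\theta'\le\frac12\bar k^{-1/4}$, then $k$ is an upper barrier.
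\end{lemma}

\noindent Proof: Note that $\vartheta=0$ at $r=0$. If $\vartheta$ is nondecreasing, then $k(s)\ge k(r)(s/r)^{\vartheta(r)}$ for $s<r$. Averaging, we get $\bar k\ge\gamma k/(\gamma+\vartheta)$, and so
$$B(k,\bar k)\ge k_r-\frac{k\vartheta}{4r}=\tfrac34k_r .$$
If $\vartheta$ is nonincreasing, these inequalities are reversed.

In (ii) we have $k_t=\frac34\theta'r^{-1/3}k_r$, so $|P[k]_t|\le\theta'|k_r|$ by \eqref{D}. By (i), in the first case $\N(k,a)\ge\frac34a^{-1/4}k_r$ for $a\ge\bar k$. In the second case $\N(k,a)\le\frac34\bar k^{-1/4}k_r$ for $a\le\bar k$. Since $k_r\ne0$ for $r>0$, both claims follow. \qed

The lemma applies on $[0,\rho]$ to the functions
\begin{equation}\label{expb}
k=m\exp\Big(\lambda\Big(\frac{\theta(t)+r^{4/3}}{\rho^{4/3}}-1\Big)\Big),\qquad m>0,\quad\lambda>-1,\quad\lambda\ne0,
\end{equation}
for which $\vartheta=\frac43\lambda(r/\rho)^{4/3}$.

\medskip
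\noindent Proof of Theorem \ref{lim}: We first construct stationary bounds. For a smooth positive function $w$ let
$$\widetilde w(r)=\frac{1+\nu}{r^{1+\nu}}\int_0^rs^\nu w(s)\,ds,\qquad K=w\,\widetilde w^{1/3}.$$
Then $(r^\gamma\widetilde w^{4/3})_r=\gamma r^{\gamma-1}K$. Hence $\bar K=\widetilde w^{4/3}$ and $K\bar K^{-1/4}=w$.

Let $q_-=\liminf_{r\to\infty}q_0$, which we may assume positive. Then $\inf q_0>0$. Let $m(t)$ be the infimum of $q$ on $(0,\infty)\times(t,\infty)$. It is positive by Theorem \ref{max} and nondecreasing. Suppose that its limit $m_\infty$ is smaller than $q_-$, and fix $\lambda>0$ with $m_\infty e^{2\lambda}<q_-$.

Choose $w$ nondecreasing and constant for large $r$, with $w^{4/3}\le q_0$ and $w(\infty)^{4/3}>m_\infty e^{2\lambda}$. Then $K\le w^{4/3}\le q_0$ and $K\to w(\infty)^{4/3}$. By Theorem \ref{max} there is $\rho$ such that
\begin{equation}\label{out}
q\ge m_\infty e^{2\lambda}\qquad\mbox{for }r\ge\rho/2,\ t>0 .
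\end{equation}
Take $t_1$ with $m:=m(t_1)>m_\infty e^{-\lambda}$, and consider \eqref{expb} with $0\le\theta\le2\rho^{4/3}$. Then $k\le me^{2\lambda}$ on $[0,\rho]$. Theorem \ref{tip}, with radius $2\rho$, gives $\max(\bar q,\bar k)\le C(1+t)^4$ there. So $k$ is a lower barrier as long as
$$0\le\theta'\le\frac c{1+t}.$$
The right-hand side is not integrable. We can therefore choose $\theta$ equal to $0$ on $[t_1,t_1+1]$ and to $2\rho^{4/3}$ for large $t$. While $\theta=0$ we have $k\le m\le q$, and near $r=\rho$ we have $k\le q$ by \eqref{out}. Lemma \ref{comp} shows that $q\ge me^\lambda$ on $(0,\rho)$ for large $t$. Together with \eqref{out} this gives $m_\infty\ge me^\lambda>m_\infty$, a contradiction.

For the upper bound let $q_+=\limsup_{r\to\infty}q_0<\infty$. Now let $m(t)$ be the supremum of $q$ on $(0,\infty)\times(t,\infty)$, which is finite by Theorem \ref{max}. If $m_\infty>q_+$, fix $\lambda\in(-1,0)$ with $m_\infty e^{2\lambda}>q_+$. Take $w$ nonincreasing and constant for large $r$, with $w^{4/3}\ge q_0$ and $0<w(\infty)^{4/3}<m_\infty e^{2\lambda}$. Then $K\ge w^{4/3}$, and \eqref{out} holds with the inequality reversed. Choose $m=m(t_1)<m_\infty e^{-\lambda}$. The function \eqref{expb} is an upper barrier if $0\le\theta'\le c$, and the same argument gives $m_\infty\le me^\lambda<m_\infty$.

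The last assertions follow from $h_t=q\bar q^{\,-1/4}$ and $h_r=P[q]$. \qed

\section{Rates of sharpening and blunting}

We now consider bodies that behave like $h_0=r^n$ at infinity. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

\begin{thm}\label{rate}
Let $n\ge1$, and let $q$ be a global solution with $\kappa_0\asymp(1+r)^{3n-4}$. Then
$$\kappa(r,t)\asymp\big(1+r+t^{4/(n+4)}\big)^{3n-4}\qquad\mbox{for all }r,t>0 .$$
\end{thm}

Set $\beta=n-\frac43\ge-\frac13$ and $\sigma=\frac43+\frac\beta4=\frac{n+4}4$. One half of the theorem needs only a one-sided hypothesis, and we state it separately for use in section 7.

\begin{lemma}\label{half}
Let $q$ be a global solution. If $\beta>0$ and $q_0\le C_0(1+r)^\beta$, then $q\le C(1+r+t^{1/\sigma})^\beta$. If $-\frac13\le\beta<0$ and $q_0\ge C_0(1+r)^\beta$, then $q\ge c(1+r+t^{1/\sigma})^\beta$. The constants depend only on $\beta$ and $C_0>0$.
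\end{lemma}

\noindent Proof: For $L\ge1$ put $\ell=(L^2+r^2)^{1/2}$ and
$$k=2^{\beta/2}C_0(\ell^\sigma+\lambda t)^{\beta/\sigma},\qquad0\le t\le L^\sigma/\lambda .$$
Since $1+r\le\sqrt2\,\ell$, at $t=0$ this function is above $q_0$ if $\beta>0$ and below $q_0$ if $\beta<0$. Uniformly in $L$ and $\lambda$ we have $k\asymp\ell^\beta$. As $\beta\ge-\frac13$, \eqref{D} gives $D[k]\ge cr\ell^{-2/3}$. Also $\lambda k_r=\sigma r\ell^{\sigma-2}k_t$. So $P[k]_t$ has the sign of $\beta$, and
$$|P[k]_t|\ge c\lambda\,\ell^{4/3-\sigma}|k_r|\ge c'\lambda\,k^{-1/4}|k_r| .$$
If $\beta>0$, then $0\le rk_r/k\le\beta$, and \eqref{Nup} shows that $k$ is an upper barrier for large $\lambda$. If $\beta<0$ and $a\ge\bar k\ge k$, then $\N(k,a)\ge a^{-1/4}k_r\ge k^{-1/4}k_r$, and $k$ is a lower barrier for large $\lambda$. In both cases $\lambda$ is independent of $L$. We apply Lemma \ref{comp}(b), taking for $L$ the least integer with $L^\sigma\ge1+\lambda t$. \qed

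\noindent Proof of Theorem \ref{rate}: The case $\beta=0$ is Theorem \ref{max}. For $\beta\ne0$ it remains to prove the bounds opposite to those of Lemma \ref{half}. For $0<\mu<1$ let
$$k=c_1\big(\theta+r^{4/3}\big)^{3\beta/4},\qquad\theta=(1+\mu t)^{4/(3\sigma)},\qquad\theta'=\frac{4\mu}{3\sigma}(1+\mu t)^{-\beta/(4\sigma)} .$$
Here $\vartheta=\beta r^{4/3}/(\theta+r^{4/3})$, so Lemma \ref{move} is available, and $k\asymp(1+r+t^{1/\sigma})^\beta$.

Let $\beta<0$. Choose $c_1$ so large that $q_0\le k(\cdot,0)$. Since $\bar k\le c_1(1+\mu t)^{\beta/\sigma}$, the function $k$ is an upper barrier for small $\mu$. Thus $q\le k$.

Let $\beta>0$. By Lemma \ref{move}(i) and Theorem \ref{max} we have $q\ge c_2(1+r^{4/3})^{3\beta/4}$, where $c_2$ is such that this holds initially. Take $c_1=2^{-3\beta/4}c_2$. Then $q<k$ is possible only where $r^{4/3}\le\theta$, and so only where $r\le(1+t)^{1/\sigma}$. In that region Lemma \ref{half} gives $\max(\bar q,\bar k)\le C(1+t)^{\beta/\sigma}$. On the other hand,
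$$\theta'\le\frac4{3\sigma}\,\mu^{1-\beta/(4\sigma)}(1+t)^{-\beta/(4\sigma)},$$
and $\beta<4\sigma$. So $k$ is a lower barrier for small $\mu$, and $q\ge k$. \qed

The exponent $4(3n-4)/(n+4)$ tends to $12$ as $n\to\infty$, so the power of $t$ in Theorem \ref{tip} cannot be lowered. The limiting exponent occurs for the initial shape used in \cite{HM}, whose slope equals the arclength.

\begin{prop}\label{cat}
Let $q$ be a global solution with $h_0=\cosh r$. Then $\kappa(r,t)=t^{12+o(1)}$ as $t\to\infty$, uniformly for $r$ in bounded sets.
\end{prop}

\noindent Proof: The upper bound is Theorem \ref{tip}. Fix $\ep\in(0,\frac13)$. Since $\kappa_0=\sinh r\cosh^2r/r$,
$$\max\big(1,c_\ep e^{(1-\ep)r}\big)\le q_0\le e^r .$$
By Lemma \ref{move}(i) and Theorem \ref{max}, $q\ge c_\ep e^{(1-\ep)r}$ for all times. Let $\rho$ be large. Theorem \ref{tip}, with radius $(1+\ep)\rho$, gives on $(0,\rho)$
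\begin{equation}\label{catup}
q\le C_\ep\rho^{-16/3}(t_0+t)^4,\qquad t_0=\rho^{4/3}e^{(1+\ep)\rho/4}.
\end{equation}
Consider \eqref{expb} with $m=1$ and $\lambda=\ep\rho$, where $\theta$ increases from $0$ to $(\ep^{-1}-2)\rho^{4/3}$ and is constant afterwards. Initially $k\le1\le q_0$, and always $k\le e^{(1-2\ep)\rho}$. So $k\le q$ near $r=\rho$, and $k$ also obeys \eqref{catup}. It is a lower barrier if $\theta'\le c_\ep\rho^{4/3}/(t_0+t)$, which allows $\theta$ to reach its final value by the time $C_\ep t_0$. Lemma \ref{comp} yields
$$q\ge e^{(1-3\ep)\rho}\qquad\mbox{for }r<\rho,\quad t\ge C_\ep\rho^{4/3}e^{(1+\ep)\rho/4}.$$
Hence $\liminf_{t\to\infty}\log\kappa/\log t\ge12(1-3\ep)/(1+\ep)$, and $\ep$ is arbitrary. \qed

The saturation observed in \cite{HM} therefore does not occur for the complete catenary. Theorem \ref{max} suggests an explanation, which we do not prove. That computation uses $200$ equally spaced tangent angles. Such a grid resolves slopes up to order $10^2$, where $\kappa_0$ is of order $10^5$, and this is the reported level of saturation.

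\section{Existence of solutions}

We finish by showing that the solutions considered above exist.

\begin{thm}\label{ex}
For every admissible datum there is a global solution.
\end{thm}

We use two standard facts of compensated compactness \cite{Mu,Ta}. Murat's lemma states that a sequence bounded in $W^{-1,\infty}_{loc}$, which is the sum of a locally bounded sequence of measures and a sequence precompact in $H^{-1}_{loc}$, is precompact in $H^{-1}_{loc}$. The div-curl lemma states that if $u_i^n\rightharpoonup u_i$ and $w_i^n\rightharpoonup w_i$ in $L^2_{loc}$, and $\partial_tu_i^n-\partial_rw_i^n$ is precompact in $H^{-1}_{loc}$ for $i=1,2$, then $u_1^nw_2^n-u_2^nw_1^n\to u_1w_2-u_2w_1$ as distributions. The next lemma adapts Tartar's argument to the nonlocal factor $A$.

\begin{lemma}\label{cc}
Let $q^n$ and $1/q^n$ be uniformly bounded on bounded subsets of $(0,\infty)^2$. Suppose that for every constant $k>0$ the sequence
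\begin{equation}\label{prod}
\partial_t(P[q^n]-P[k])^+-\partial_r\big(A^n(q^n-k)^+\big),\qquad A^n=(\overline{q^n})^{-1/4},
\end{equation}
is precompact in $H^{-1}_{loc}((0,\infty)^2)$. Then a subsequence of $q^n$ converges almost everywhere.
\end{lemma}

\noindent Proof: Let $\langle\cdot\rangle$ denote the Young measure of a subsequence of $(q^n,A^n)$ at a point $(r,t)$, and write $p=P[q]$. The identities below hold at almost every point, first for rational $k$ and then for all $k$ by continuity.

By \eqref{Ar}, $\partial_rA^n$ is locally bounded. The div-curl lemma for \eqref{prod} and the pair $(0,A^n)$ gives $\langle(p-P[k])^+A\rangle=\langle(p-P[k])^+\rangle\langle A\rangle$. By density, $\langle g(q)A\rangle=\langle g(q)\rangle\langle A\rangle$ for all continuous $g$.

Next we apply the div-curl lemma to \eqref{prod} at the level $k$ and at a level below the range of $q^n$. We divide by $\langle A\rangle>0$ and use $(p-P[k])(q-k)^+=(p-P[k])^+(q-k)$. The result is
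$$\langle p-P[k]\rangle X(k)=\langle q-k\rangle Y(k),\qquad X(k)=\langle(q-k)^+\rangle,\quad Y(k)=\langle(p-P[k])^+\rangle .$$
Suppose that the law of $q$ is not a Dirac mass, and let $k_*=\langle q\rangle$. Then $X>0$ on some interval $[k_*,k^*)$. Taking $k=k_*$ gives $\langle p\rangle=P[k_*]$, so that
$$(P[k]-P[k_*])X=(k-k_*)Y.$$
We differentiate in $k$, using $X'=-\pi$ and $Y'=-D[k]\pi$ with $\pi=\langle\mathbf 1_{\{q>k\}}\rangle$. After eliminating $Y$ we obtain
$$\Big(D[k]-\frac{P[k]-P[k_*]}{k-k_*}\Big)\big(X+(k-k_*)\pi\big)=0\qquad\mbox{for a.e. }k\in(k_*,k^*).$$
So $P[k]$ is affine in $k$ on this interval. This is impossible, because $F$ is not affine on any interval. \qed

\noindent Proof of Theorem \ref{ex}: Assume first that $0<m\le q_0\le M$. Let $r_j=j\delta$ for $0\le j\le J$, where $\delta\to0$ and $J\delta\to\infty$. Let $q^\delta$ be equal to $q_j(t)$ on $(r_{j-1},r_j]$ and to $q_J$ beyond $r_J$. Let $p_j$, $\bar q_j$ and $A_j$ be the values of $P[q^\delta]$, $\overline{q^\delta}$ and $(\overline{q^\delta})^{-1/4}$ at $r_j$. Starting from the cell averages of $q_0$, we solve the upwind system
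$$\dot p_j=\frac{A_{j+1}q_{j+1}-A_jq_j}\delta\quad(1\le j<J),\qquad\dot p_J=0 .$$

To bound the solution we differentiate its extrema in time, as in \cite{CE,CG}. The function $\max_jq_j$ is locally Lipschitz, and for almost every $t$ its derivative is $\dot q_j$ at a maximizing index $j$. If $j<J$, then $q_{j+1}\le q_j$, $\bar q_j\le q_j$, and $\bar q_{j+1}=(1-\tau)\bar q_j+\tau q_{j+1}$ for some $\tau\in(0,1)$. Since $x\mapsto x((1-\tau)\bar q_j+\tau x)^{-1/4}$ is increasing,
$$A_{j+1}q_{j+1}\le q_j\big((1-\tau)\bar q_j+\tau q_j\big)^{-1/4}\le A_jq_j .$$
So the maximum does not increase, and in the same way the minimum does not decrease. The system is thus globally solvable, with $m\le q_j\le M$.

For a positive $C^1$ function $k$ put $k_j=k(r_j,t)$, $v_j=(q_j-k_j)^+$ and $\chi_j=\mathbf 1_{\{q_j>k_j\}}$. Then
\begin{equation}\label{disc}
\begin{split}
\frac d{dt}\big(p_j-P[k](r_j,t)\big)^++Q_j&=\frac{A_{j+1}v_{j+1}-A_jv_j}\delta\\
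&\quad+\chi_j\Big(\frac{A_{j+1}k_{j+1}-A_jk_j}\delta-P[k]_t(r_j,t)\Big),
\end{split}
\end{equation}
where $Q_j=\delta^{-1}A_{j+1}\big(v_{j+1}-\chi_j(q_{j+1}-k_{j+1})\big)\ge0$. There is a similar identity for negative parts. By \eqref{Ar}, the last term of \eqref{disc} is bounded on compact subsets of $\{r>0\}$. Summing against a cutoff, we find that $\delta\sum_j\int Q_j\,dt$ is bounded on such sets.

If $k$ is a constant between $q_j$ and $q_{j+1}$, then $\delta Q_j=A_{j+1}|q_{j+1}-k|$. Integrating over $k\in[m,M]$ gives, locally,
$$\sum_j\int(q_{j+1}-q_j)^2\,dt\le C .$$
For constant $k$, the first term on the right of \eqref{disc} is the derivative of a piecewise linear function. By the last estimate, this function differs from $A^\delta(q^\delta-k)^+$ by $O(\delta^{1/2})$ in $L^2_{loc}$. The step function on the left differs from $(P[q^\delta]-P[k])^+$ by $O(\delta)$. Murat's lemma now shows that \eqref{prod} is precompact. By Lemma \ref{cc}, a subsequence of $q^\delta$ converges almost everywhere to some $q$.

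Then $A^\delta\to A$ and, by \eqref{Ar}, $A^\delta_r\to A_r$ in $L^1_{loc}$. We drop $Q_j$ and pass to the limit in \eqref{disc} and in its analogue for negative parts. This gives \eqref{ent} whenever $\{q=k\}$ has measure zero. For general $k$ we apply it to $(1\pm\ep)k$ along a suitable sequence $\ep\downarrow0$. Hence $q$ is a global solution.

For a general admissible datum, let $q^n$ be the solutions just constructed with data $\min(n,\max(1/n,q_0))$. By Theorem \ref{tip} they are uniformly bounded on bounded sets. By Lemma \ref{half} with $\beta=-\frac13$, they satisfy $q^n\ge c(1+r+t^{4/5})^{-1/3}$ with $c$ independent of $n$. By \eqref{ent}, the distributions \eqref{prod} are bounded above by locally uniformly bounded functions, so they form a locally bounded sequence of measures. Murat's lemma and Lemma \ref{cc} give an almost everywhere convergent subsequence. Passing to the limit in \eqref{ent} as before, we obtain a global solution with datum $q_0$. \qed

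\end{document}
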